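\documentclass{article}
\usepackage[width=14.6cm]{geometry}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defn}[theo]{Definition}
\newtheorem{cond}[theo]{Condition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sN}{\mathcal{N}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Prob}{\mathbb{P}}
\DeclareMathOperator{\diam}{diam}
\renewcommand{\epsilon}{\varepsilon}

\title{The quasi-Assouad dimension of random recursive sets\\ via Jensen's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Troscheit proved that the quasi-Assouad and Hausdorff dimensions of a self-similar random
recursive set agree almost surely under the uniform open set condition. We give a short,
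self-contained proof in the same generality. One random series, the sum of the $t$-th powers of
all contraction ratios in the tree, bounds the covering numbers at every scale, and Jensen's
inequality shows that it has an exponential moment. The same inequality, applied with the
opposite sign, gives the matching lower bound for the Hausdorff dimension. No approximation by
Galton--Watson processes and no large deviation theorem is needed.
\end{abstract}

\section{Introduction}

The Assouad dimension~\cite{Assouad} measures a set at the places and scales where it is hardest
to cover; see~\cite{FraserBook} for an account of the subject. In a random set these places can
be very atypical, and one is led to variants that keep the two scales involved apart.

Let $F\subset\R^d$ be bounded. We denote open balls by $B(x,R)$, and by $N_r(F)$ the least
cardinality of a cover of $F$ by sets of diameter at most $r$. For $\delta\geq0$, let
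$h(\delta,F)$ be the infimum of all $\alpha\geq0$ for which there is a constant $C$ such that
\[
N_r(B(x,R)\cap F)\leq C(R/r)^\alpha
\]
whenever $x\in F$, $0<r\leq R\leq\diam F$ and $r\leq R^{1+\delta}$. Then $\dim_AF=h(0,F)$ is the
Assouad dimension and $\dim_{qA}F=\lim_{\delta\downarrow0}h(\delta,F)$ is the quasi-Assouad
dimension of L\"u and Xi~\cite{LuXi}. Using only the pairs with $r=R^{1/\theta}$, for a fixed
$\theta\in(0,1)$, gives the Assouad spectrum $\dim_A^\theta F$ of Fraser and Yu~\cite{FY1}. These
quantities are invariant under similarities, vanish for the empty set, and satisfy
\begin{equation}\label{eq:chain}
\dim_HF\leq\underline{\dim}_BF\leq\overline{\dim}_BF\leq\dim_A^\theta F\leq\dim_{qA}F\leq\dim_AF.
\end{equation}

The Hausdorff dimension of random recursive sets was found by Falconer~\cite{Falconer86},
Graf~\cite{Graf}, and Mauldin and Williams~\cite{MW}. Their Assouad dimension is typically
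larger~\cite{FMT,Troscheit17}. Fraser and Yu~\cite{FY2} showed that the Assouad spectrum of
Mandelbrot percolation is nevertheless constant, and Troscheit~\cite{Troscheit} proved that
$\dim_{qA}F=\dim_HF$ almost surely for self-similar random recursive sets with the uniform open
set condition.

Troscheit's proof has three stages. The construction is first approximated by a Galton--Watson
process whose generations correspond to the scales $\eta^k$. This costs a constant factor per
generation, so one has to let $\eta\to0$ and identify the limit of the growth rates. A theorem of
Athreya~\cite{Athreya} then gives tail bounds for the generation sizes, which are summed over
both scales. Finally, the equality of the box-counting and Hausdorff dimensions is quoted. The
later treatments known to us also go through large deviations of Galton--Watson processes.
Fraser~\cite[Section~9.4]{FraserBook} presents the argument for Mandelbrot percolation, while
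Troscheit~\cite{Troscheit20} and Banaji, Rutar and Troscheit~\cite{BRT} obtain much finer results
for Galton--Watson trees. For unequal contraction ratios, \cite{Troscheit20} refers back to the
approximation in~\cite{Troscheit}.

In this note we work instead with the series $S=\sum_v c_v^t$, where $v$ runs over the whole tree
and $c_v$ is the contraction ratio accumulated at $v$. At most $Sr^{-t}$ of these ratios exceed
$r$. Thus $S$ controls all scales at once, and it makes no difference whether the maps have equal
ratios. Splitting the tree at its root and applying Jensen's inequality, we see that a single
bound $\E e^{\beta S}\leq e^a$ passes from each partial sum to the next. The theorem follows by a
direct count. The same induction also proves the classical lower bound for the Hausdorff
dimension, so no theorem on random sets or branching processes has to be quoted.

Several ingredients are borrowed. The stopping sets and the volume argument go back to
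Hutchinson~\cite{Hutchinson} and are used in~\cite{Troscheit} as well. The law of $S$ is a fixed
point of a nonhomogeneous smoothing transform. Exponential moments of such fixed points, and the
idea of carrying a bound on the moment generating function through the recursion, are known; see
R\"osler~\cite{Rosler}, and Alsmeyer and Dyszewski~\cite{AD}. The minimal cut-set sums in our
lower bound are those of Falconer~\cite{Falconer86,Falconer87}; see also~\cite{Graf}. What we add
is the reduction of the theorem to $S$, and the treatment of both bounds by one elementary
inequality.

\section{Random recursive sets and main results}

We use the model of~\cite{Troscheit}. Let $\mu$ be a Borel probability measure on a compact subset
$\Lambda$ of a Euclidean space, and let $\sN$ be a positive integer. Each $\lambda\in\Lambda$
indexes an iterated function system
$\mathbb{I}_\lambda=\{f_\lambda^1,\dots,f_\lambda^{\sN(\lambda)}\}$ on $\R^d$, depending
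measurably on $\lambda$, with $0\leq\sN(\lambda)\leq\sN$. In particular the empty system is
allowed. With $\mathbb{L}=\{\mathbb{I}_\lambda\}_{\lambda\in\Lambda}$, the pair $(\mathbb{L},\mu)$
is called a \emph{random iterated function system (RIFS)}.

\begin{cond}\label{cond:maps}
There are constants $0<c_{\min}\leq c_{\max}<1$ such that every $f_\lambda^i$ is a similarity
with ratio $c_\lambda^i\in[c_{\min},c_{\max}]$.
\end{cond}

It is convenient to put $c_\lambda^i=0$ for $\sN(\lambda)<i\leq\sN$. Let $\mathfrak{T}$ be the
tree of finite words over $\{1,\dots,\sN\}$. We write $o$ for the empty word and $|v|$ for the
length of $v$, and we count $v$ among its own prefixes. A \emph{realisation} is a labelling
$\tau\in\mathcal{T}=\Lambda^{\mathfrak{T}}$, and $\Prob$ is the product measure under which the
labels are independent with law $\mu$. The subtree at $v$, defined by
$(\sigma^v\tau)(u)=\tau(vu)$, again has law $\Prob$. Set $c_o=1$ and $c_{vi}=c_v\,c^i_{\tau(v)}$,
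so that
\begin{equation}\label{eq:product}
c_{vu}(\tau)=c_v(\tau)\,c_u(\sigma^v\tau).
\end{equation}
A word $v$ is \emph{alive} if $c_v>0$ and \emph{dead} otherwise. For alive words we define $f_v$
by $f_o=\mathrm{id}$ and $f_{vi}=f_v\circ f^i_{\tau(v)}$. It is a similarity with ratio $c_v$.

\begin{defn}
Let $\Delta$ be a non-empty compact set that every $f_\lambda^i$ maps into itself. We call
$f_v(\Delta)$ the \emph{cylinder} of the alive word $v$. The \emph{random recursive set} is
\[
F_\tau=\bigcap_{n\geq1}F_\tau^n,\qquad\text{where}\quad
F_\tau^n=\bigcup_{|v|=n,\ c_v>0}f_v(\Delta).
\]
\end{defn}

The sets $F_\tau^n$ are compact and decreasing. Hence $F_\tau$ is empty precisely when all words
of some length are dead.

\begin{cond}\label{cond:super}
The RIFS is \emph{non-extinguishing}, that is, $\int\sN(\lambda)\,d\mu(\lambda)>1$.
\end{cond}

For $t>0$ let $A_t=\sum_{i=1}^{\sN}c_i^t$, a bounded function of the root label $\tau(o)$. Its
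mean is continuous and strictly decreasing in $t$, with limits $\int\sN(\lambda)\,d\mu>1$ as
$t\downarrow0$ and $0$ as $t\to\infty$. We denote by $s>0$ the unique solution of
\[
\E A_s=1.
\]

\subsection{Main Result}

\begin{defn}
The \emph{uniform open set condition (UOSC)} holds if there is a non-empty open set
$\mathcal{O}\subseteq\R^d$ such that, for each $\lambda$, the sets $f_\lambda^i(\mathcal{O})$,
$1\leq i\leq\sN(\lambda)$, are pairwise disjoint subsets of $\mathcal{O}$.
\end{defn}

\begin{theo}[Main Theorem; Troscheit~\cite{Troscheit}]\label{thm:main}
Suppose that $(\mathbb{L},\mu)$ satisfies the UOSC and Conditions~\ref{cond:maps}
and~\ref{cond:super}. Then, almost surely,
\[
\dim_{qA}F_\tau=\dim_HF_\tau,
\]
and the common value is $s$ unless $F_\tau$ is empty.
\end{theo}

In view of \eqref{eq:chain}, this determines the dimensions in between.

\begin{cor}
Under the same hypotheses, almost surely $\dim_A^\theta F_\tau=\dim_BF_\tau=\dim_HF_\tau$ for all
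$\theta\in(0,1)$.
\end{cor}

\section{Proof of Main Theorem}

Fix an open ball $B_0\subseteq\mathcal{O}$. After rescaling $\R^d$ we may assume that
$\diam(\Delta\cup B_0)\leq1$. Let $\rho$ be the radius of $B_0$.

\begin{defn}
For $0<r\leq1$, the \emph{stopping set} $\Xi_r=\Xi_r(\tau)$ consists of the alive words $v$ such
that $c_v<r$, while $c_u\geq r$ for every proper prefix $u$ of $v$.
\end{defn}

Every alive word $w$ with $c_w<r$ has exactly one prefix in $\Xi_r$. So the cylinders of $\Xi_r$,
which have diameter less than $r$, cover $F_\tau$. Comparing a word with its parent, we also get
\begin{equation}\label{eq:stopping}
c_{\min}r\leq c_v<r\quad\text{and}\quad |v|\leq1+\frac{\log r}{\log c_{\max}}
\qquad(v\in\Xi_r).
\end{equation}

\begin{lma}\label{lma:volume}
Let $0<r\leq1$ and $x\in\R^d$. At most $M=(2/(\rho c_{\min}))^d$ words of $\Xi_r$ have a cylinder
that meets $B(x,r)$.
\end{lma}

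\begin{proof}
For such a word $v$, the set $f_v(\Delta\cup B_0)$ meets $B(x,r)$ and has diameter less than $r$.
So $f_v(B_0)$ is a ball of radius at least $\rho c_{\min}r$ inside $B(x,2r)$. No word of $\Xi_r$
is a prefix of another, so these balls are disjoint by the UOSC. Now compare volumes.
\end{proof}

The next lemma is the probabilistic tool for both bounds. Write $\varphi_t(a)=\E e^{aA_t}$.

\begin{lma}\label{lma:jensen}
Let $t>0$.
\begin{enumerate}
\item[(a)] If $a\in\R$ and $X\colon\mathcal{T}\to\R$ is measurable with $\E e^X\leq e^a$, then
\[
\E\exp\Big(\sum_{i=1}^{\sN}c_i^t\,X\circ\sigma^i\Big)\leq\varphi_t(a).
\]
\item[(b)] We have $\varphi_t(a)<e^a$ for some $a>0$ if $t>s$, and for some $a<0$ if $t<s$.
\end{enumerate}
\end{lma}

\begin{proof}
For a constant $b\in[0,1]$, Jensen's inequality gives $\E e^{bX}\leq(\E e^X)^b\leq e^{ab}$. Given
the root label, the $c_i^t$ are such constants and the $X\circ\sigma^i$ are independent copies of
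$X$. The conditional expectation of the exponential in (a) is therefore at most
$\prod_ie^{ac_i^t}=e^{aA_t}$, which proves (a). Since $A_t$ is bounded,
$\varphi_t(a)-e^a=(\E A_t-1)a+O(a^2)$ as $a\to0$, which proves (b).
\end{proof}

\begin{lma}\label{lma:series}
Let $t>s$ and $S=\sum_{v\in\mathfrak{T}}c_v^t$. For almost every $\tau$ there is $K<\infty$ such
that
\[
S(\sigma^v\tau)\leq K(1+|v|)\qquad\text{for all }v\in\mathfrak{T}.
\]
\end{lma}

\begin{proof}
By \eqref{eq:product}, the partial sums $S_n=\sum_{|v|<n}c_v^t$ satisfy
\[
S_0=0,\qquad S_{n+1}=1+\sum_{i=1}^{\sN}c_i^t\,S_n\circ\sigma^i.
\]
By Lemma~\ref{lma:jensen}(b) there are $a>0$ and $\beta>0$ with $e^\beta\varphi_t(a)=e^a$. The
bound $\E e^{\beta S_n}\leq e^a$ holds for $n=0$. If it holds for $n$, then
Lemma~\ref{lma:jensen}(a) with $X=\beta S_n$ gives
\[
\E e^{\beta S_{n+1}}\leq e^\beta\varphi_t(a)=e^a.
\]
Hence $\E e^{\beta S}\leq e^a$ by monotone convergence. There are $\sN^n$ words of length $n$, so
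\[
Z(\tau)=\sum_{v\in\mathfrak{T}}(2\sN)^{-|v|}e^{\beta S(\sigma^v\tau)}
\]
has mean at most $2e^a$ and is almost surely finite. Each term is at most the sum, that is,
$\beta S(\sigma^v\tau)\leq\log Z(\tau)+|v|\log(2\sN)$.
\end{proof}

The last lemma is the classical lower bound of~\cite{Falconer86,Graf,MW}, which is taken as known
in~\cite{Troscheit}. A reader who grants it can go straight to the proof of the theorem. We
include it because it follows from the same induction, now with $a<0$.

\begin{lma}\label{lma:lower}
Almost surely, $F_\tau=\varnothing$ or $\dim_HF_\tau\geq s$.
\end{lma}

\begin{proof}
Fix $0<t<s$. An \emph{$n$-cut} is a set $V$ of words of length at most $n$ that contains a prefix
of every word of length $n$. Let $H_n$ be the minimum of $\sum_{v\in V}c_v^t$ over all $n$-cuts.
An $(n+1)$-cut either contains the root or consists of an $n$-cut in each of the $\sN$ subtrees,
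so
\begin{equation}\label{eq:cut}
H_0=1,\qquad H_{n+1}=\min\Big\{1,\ \sum_{i=1}^{\sN}c_i^t\,H_n\circ\sigma^i\Big\}.
\end{equation}
Every $n$-cut is an $(n+1)$-cut, so $H_n$ decreases to a limit $H\geq0$.

By Lemma~\ref{lma:jensen}(b) there are $a<0$ and $\beta>0$ with $e^{-\beta}+\varphi_t(a)=e^a$.
The bound $\E e^{-\beta H_n}\leq e^a$ holds for $n=0$. If it holds for $n$, then the inequality
$e^{-\beta\min\{1,y\}}\leq e^{-\beta}+e^{-\beta y}$ and Lemma~\ref{lma:jensen}(a) with
$X=-\beta H_n$ give
\[
\E e^{-\beta H_{n+1}}\leq e^{-\beta}+\varphi_t(a)=e^a.
\]
Hence $\Prob\{H=0\}\leq\E e^{-\beta H}\leq e^a<1$.

Next we apply the usual zero--one argument for inherited properties (see~\cite[Chapter~5]{LP}).
If all words of length $n$ are dead then $H_n=0$, so $\{F_\tau=\varnothing\}\subseteq\{H=0\}$.
Each of these two events holds for $\tau$ if and only if it holds for $\sigma^i\tau$ for all
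$1\leq i\leq\sN(\tau(o))$; for the second, let $n\to\infty$ in \eqref{eq:cut}. Both probabilities
are therefore fixed points in $[0,1)$ of the polynomial $g(z)=\int z^{\sN(\lambda)}d\mu(\lambda)$.
By Condition~\ref{cond:super}, $g$ is strictly convex on $[0,1]$. As $g(1)=1$, it has at most one
such fixed point. Thus $H>0$ almost surely on $\{F_\tau\neq\varnothing\}$.

Finally, cover $F_\tau$ by finitely many balls $B(x_j,r_j)$ with $r_j\leq1$. By compactness we can
choose $n$ so large that they cover $F_\tau^n$ and that $c_{\max}^n<r_j$ for all $j$. The cylinder
of an alive word of length $n$ meets some $B(x_j,r_j)$, and so does the cylinder of its prefix in
$\Xi_{r_j}$. These prefixes, together with the dead words of length $n$, form an $n$-cut. So
Lemma~\ref{lma:volume} gives
\begin{equation}\label{eq:content}
H\leq H_n\leq M\sum_jr_j^t.
\end{equation}
Since $F_\tau$ is compact, it follows that $\dim_HF_\tau\geq t$ whenever $H>0$. Now let
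$t\uparrow s$ along a sequence.
\end{proof}

\begin{proof}[Proof of Main Theorem]
Fix $t>s$ and a realisation $\tau$ as in Lemma~\ref{lma:series}. Let $x\in F_\tau$ and
$0<r\leq R\leq1$. To bound $N_r(B(x,R)\cap F_\tau)$ it suffices to count the words $w\in\Xi_r$
whose cylinder meets $B(x,R)$. Each can be written as $w=vu$ with $v\in\Xi_R$. The cylinder of $v$
also meets $B(x,R)$, so by Lemma~\ref{lma:volume} there are at most $M$ choices of $v$. Given $v$,
each choice of $u$ contributes to the series $S(\sigma^v\tau)$ a term
\[
c_u(\sigma^v\tau)^t=(c_w/c_v)^t\geq(c_{\min}r/R)^t.
\]
Therefore
\begin{equation}\label{eq:count}
N_r(B(x,R)\cap F_\tau)\leq M\Big(\frac{R}{c_{\min}r}\Big)^t\max_{v\in\Xi_R}S(\sigma^v\tau).
\end{equation}
By Lemma~\ref{lma:series} and \eqref{eq:stopping}, there is a constant $C$, independent of $x$,
$r$ and $R$, such that
\begin{equation}\label{eq:log}
N_r(B(x,R)\cap F_\tau)\leq C\Big(1+\log\frac1R\Big)\Big(\frac Rr\Big)^t.
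\end{equation}
If $\delta>0$ and $r\leq R^{1+\delta}$, then $\log(1/R)\leq\delta^{-1}\log(R/r)$, so the
logarithm is absorbed by an arbitrarily small power of $R/r$. Thus $h(\delta,F_\tau)\leq t$ for
every $\delta>0$. Letting $t\downarrow s$ along a sequence, we find that $\dim_{qA}F_\tau\leq s$
almost surely.

By Lemma~\ref{lma:lower} and \eqref{eq:chain}, we have
$s\leq\dim_HF_\tau\leq\dim_{qA}F_\tau\leq s$ for almost every $\tau$ with
$F_\tau\neq\varnothing$. If $F_\tau=\varnothing$, both dimensions are zero.
\end{proof}

\section{Other random models and overlaps}

The proof is now complete. We add two remarks, which rest on the fact that the estimates
\eqref{eq:content} and \eqref{eq:count} hold for every labelling.

\subsection{The random homogeneous case}

Assume that no system is empty, and give all words of length $k$ the same label $\lambda_k$, where
$\lambda_0,\lambda_1,\dots$ are independent with law $\mu$. The subtrees are no longer independent,
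but the strong law of large numbers can replace Lemma~\ref{lma:series}. Let $t>0$ be such that
$\gamma=-\E\log A_t>0$, and put $L_n=\sum_{k<n}\log\sum_i(c_{\lambda_k}^i)^t$. Almost surely
$L_n=-\gamma n+o(n)$, and so for each $0<\epsilon<\gamma$ there are $C,C'$ such that, for all $v$,
\[
S(\sigma^v\tau)=\sum_{n\geq|v|}e^{L_n-L_{|v|}}
\leq C\sum_{n\geq|v|}e^{-\gamma(n-|v|)+\epsilon(n+|v|)}=C'e^{2\epsilon|v|}.
\]
Under the UOSC and Condition~\ref{cond:maps}, \eqref{eq:count} now gives \eqref{eq:log} with an
arbitrarily small power of $1/R$ in place of the logarithm. Since $1/R\leq(R/r)^{1/\delta}$ when
$r\leq R^{1+\delta}$, we still obtain $\dim_{qA}F_\tau\leq t$. The infimum of these $t$ is the
almost sure Hausdorff dimension in this model~\cite{Hambly,Troscheit17}, so we also
recover~\cite[Theorem~4.1]{Troscheit}.

\subsection{Overlaps}

The UOSC entered only through Lemma~\ref{lma:volume}. Suppose instead that, almost surely, for
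every $\epsilon>0$ the conclusion of that lemma holds with $C(\tau,\epsilon)r^{-\epsilon}$ in
place of $M$. Then \eqref{eq:log} acquires a factor $R^{-\epsilon}$, and the exponent in
\eqref{eq:content} becomes $t-\epsilon$. As $\epsilon$ is arbitrary, Theorem~\ref{thm:main}
remains true. Our argument does not settle the conjecture in~\cite{Troscheit} that the two
dimensions agree without any separation condition.

\section{Appendix: An example}

In Mandelbrot percolation a cube is divided into $m^d$ congruent subcubes, each of which is kept
independently with probability $p\in(m^{-d},1)$, and the procedure is repeated in every cube that
is kept. Let $Y_n$ be the number of cubes kept at stage $n$. Then
\[
s=\frac{\log(pm^d)}{\log m},\qquad S=\sum_{n\geq0}m^{-tn}Y_n,\qquad
\varphi_t(a)=\big(1-p+pe^{am^{-t}}\big)^{m^d}.
\]
A non-empty limit set has Assouad dimension $d$ almost surely~\cite{FMT}. Hence, for $s<t<d$, the
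logarithmic factor in \eqref{eq:log} cannot be replaced by a constant.

\end{document}
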